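# Bottom-flavoured jets with experimental tagging at NNLO: connecting the massive and massless schemes

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider jets that are tagged as bottom-flavoured whenever they contain at least one bottom quark, with or without a transverse-momentum threshold, as in LHC measurements. We derive the small-mass limit of such cross sections at next-to-next-to-leading order (NNLO) in QCD, including all mass logarithms and the constant term. The result consists of a massless calculation, a soft function that we reduce to convergent integrals, and universal two-loop tagging probabilities for gluons and light quarks, which we obtain in closed form. For $b$-jet production this limit was known only at NLO, while the existing NNLO formula treats jets with two bottom quarks as unflavoured. Our formula allows massive and five-flavour predictions to be combined at NNLO without changing the experimental tag. We validate it analytically in $e^+e^-$ annihilation and in gluonic Higgs decay.

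## 1 Introduction

LHC analyses usually tag a jet as a $b$-jet if it contains at least one $B$ hadron, often above a transverse momentum of about 5 GeV. A gluon splitting into a collinear $b\bar b$ pair then yields a $b$-jet, so the cross section diverges for massless quarks. One can either change the definition of flavour [2, 3] and unfold the data, or keep the quark mass.

Gauld, Ratti, Wiesemann and Zanderighi [1] have taken the second route to NNLO matched to a parton shower, in the four-flavour scheme (4FS). They find that jets from $g\to b\bar b$ change the rate by about 20%, and by up to a factor of two at large transverse momentum. The 4FS does not resum initial-state mass logarithms, and at $\mathcal O(\alpha_s^4)$ it describes channels such as $bg\to bg$ only through NLO. Ref. [1] therefore names a combination with the five-flavour scheme (5FS) as the next step. Such a combination [4] requires the small-mass limit of the tagged cross section at the order of the massive calculation.

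This limit is known at $\mathcal O(\alpha_s^3)$ [1, 5], one order too low. At NNLO, Generet [6] has derived it for jets that count as flavoured when they contain an odd number of bottom quarks. Collinear pairs then drop out, and only a soft function is needed. He leaves the experimental prescription as an open problem.

Several related results are available: heavy-quark multiplicities at logarithmic accuracy [7], one-loop functions for narrow jets [8], and two-loop fragmentation functions [9], which count quarks rather than tagged jets. We will use the two-loop relation between massive and massless amplitudes [10, 11].

In this article we derive the NNLO limit for the experimental prescription, for any process with separated hard jets. The calculation is tractable because the probability of producing *no* pair involves the heavy quark only in closed loops. Unitarity then gives the probability of a tag. Our results are analytic and at parton level. We do not present numerical LHC cross sections or a matching to a parton shower.

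## 2 Outline of the calculation

We work in $d=4-2\epsilon$ dimensions with $n_l$ light flavours and a bottom quark of pole mass $m$, which is small compared with all hard scales. In terms of the bare coupling $g_0$ we define

$$
a_0=\frac{g_0^2(4\pi)^\epsilon e^{-\epsilon\gamma}}{16\pi^2}=\mu^{2\epsilon}\frac{\alpha_s}{4\pi}\Big(1-\frac{\beta_0}{\epsilon}\frac{\alpha_s}{4\pi}+\dots\Big),\qquad \hat a=a_0\,m^{-2\epsilon},\tag{1}
$$

with $\beta_0=\frac{11}{3}C_A-\frac43T_F(n_l+1)$.

Let $F$ be the measurement function, including cuts and tags. We write $F_i$ for its value when a collinear $b\bar b$ pair is added to parton $i$ at fixed total momentum, and set $\Delta_iF=F_i-F$. For the tags of Section 3, one pair and several pairs give the same value. Moreover, $\Delta_iF=0$ if $i$ is an incoming parton or a bottom quark.

We denote by $\hat\sigma[G]$ the massless 5FS cross section in $d$ dimensions with weight $G$, after renormalisation and $\overline{\rm MS}$ mass factorisation. Our master formula is

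$$
\boxed{\;\sigma_{\rm 5FS}=\hat\sigma[F]+\sum_i\hat\sigma[P_i\,\Delta_iF]+\Pi_0^2\sum_{i<j\,\in\,g}\hat\sigma[\Delta_i\Delta_jF]+\sum_{i<j}\hat\sigma[-\mathbf T_i\!\cdot\!\mathbf T_j\,S_{ij}]\;}\tag{2}
$$

truncated at relative order $\alpha_s^2$. The first sum runs over final-state gluons and light quarks, the second over pairs of final-state gluons, and the third over all pairs of Born legs. The tagging probabilities are

$$
P_i=\delta_{ig}\big(\Pi_0-\Pi_0^2\big)+\hat a^2\Big[\frac\kappa2\sum_{j\ne i}(-\mathbf T_i\!\cdot\!\mathbf T_j)\ln\frac{|s_{ij}|}{m^2}+c_i\Big],\tag{3}
$$

where $|s_{ij}|=2p_i\cdot p_j$ and

$$
\Pi_0=\frac43T_F\,\hat a\,e^{\epsilon\gamma}\Gamma(\epsilon),\qquad
\kappa=T_F\Big[\frac{8}{3\epsilon^2}-\frac{40}{9\epsilon}+\frac{224}{27}+\frac{8\zeta_2}{3}\Big].\tag{4}
$$

The soft function $S_{ij}$ is given in Section 3 and the constants $c_i$ in Section 4. Re-expanded in four-flavour parton distributions (PDFs) and coupling, Eq. (2) equals the NNLO 4FS cross section up to power corrections in $m$.

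We derive Eq. (2) by expanding in regions [12], as is done for the related formulae in Refs. [6, 11]. The regions are hard, collinear to a hard parton with relative transverse momentum of order $m$, and soft with all components of order $m$. Outside the hard region, integrals without a heavy quark are scaleless.

Rapidity divergences are regulated by a factor $|2k^0/\nu|^{-\eta}$ on the eikonal couplings [13]. Here $k$ is the momentum of the gluon that carries the heavy pair, whether the pair is real or virtual.

**Hard and beam-collinear regions.** The hard region gives the massless cross section. Partons collinear to a beam do not enter any jet, so this region is inclusive. It gives the operator matrix elements [14] that convert four-flavour into five-flavour PDFs. Together these regions give $\hat\sigma[F]$.

**Jet-collinear regions.** All partons collinear to an outgoing parton $i$ end up in the same jet. The measurement therefore takes only the values $F$ and $F_i$. Let $v_i$ be the total weight of the cuts with at least one additional $b\bar b$ pair, and $u_i$ that of all other cuts. After integration over the collinear phase space, both are diagonal in spin and colour.

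In light-cone gauge, $u_i+v_i$ is the discontinuity of the propagator of parton $i$, integrated over its virtuality $s$. We deform this integral into a large circle. For $\epsilon>0$ and $\eta<0$, every loop correction falls faster than $1/s$, by a power of $s^{-\epsilon}$ or $s^{\eta}$. Only the tree-level pole contributes, so

$$
u_i+v_i=1 .\tag{5}
$$

The region thus replaces $F$ by $(1+v_i\Delta_i)F$. At first order $v_q=0$, while the gluon wave function gives $u_g=1-\Pi_0$ and hence $v_g=\Pi_0$. Regions attached to different legs multiply, which produces the third term of Eq. (2).

**Soft region.** A single soft quark is power suppressed, so this region starts with a soft pair at relative order $\alpha_s^2$. For quark momenta $k_1,k_2$ and a dipole $(i,j)$, define

$$
k=k_1+k_2,\quad M^2=k^2,\quad Q_T^2=\frac{2(p_i\!\cdot\! k)(p_j\!\cdot\! k)}{p_i\!\cdot\! p_j},\quad y=\frac12\ln\frac{p_j\!\cdot\! k}{p_i\!\cdot\! k},\quad w_l=\frac{p_l\!\cdot\! k_1}{p_l\!\cdot\! k}.
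$$

By colour conservation, the emission probability is $\sum_{i<j}(-\mathbf T_i\cdot\mathbf T_j)W_{ij}$. Each $W_{ij}$ is the quark trace contracted with the current $p_i/(p_i\cdot k)-p_j/(p_j\cdot k)$:

$$
W_{ij}=\frac{8T_Fg_0^4}{M^4}\Big[\frac{M^2}{Q_T^2}-(w_i-w_j)^2\Big].\tag{6}
$$

Its integral at fixed $y$ is $\hat a^2\kappa$, independently of $y$ (Appendix A.1). The virtual soft correction has the opposite density, and its phase cancels in the cross section. Each dipole therefore contributes $\int W_{ij}[F(k_1,k_2)-F]$, where $F(k_1,k_2)$ includes the two soft quarks in the tagging.

Unlike in Ref. [6], this integral diverges as $y\to\pm\infty$, because a pair collinear to a light parton tags its jet. We split the dipole at $y=0$, in the spirit of Ref. [15]:

$$
F(k_1,k_2)-F=\big[F(k_1,k_2)-\theta(y)F_i-\theta(-y)F_j\big]+\theta(y)\Delta_iF+\theta(-y)\Delta_jF .\tag{7}
$$

The square bracket has no rapidity divergence and defines $S_{ij}$. We add the other two terms to $v_i$ and $v_j$, which defines $P_i$ and $P_j$. This gives the structure of Eq. (2).

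**Combination of the regions.** At large $y$ one has $2k^0\simeq2E_iQ_Te^y/\sqrt{|s_{ij}|}$. The half dipole with $y>0$ is therefore

$$
\hat a^2\kappa\Big[\frac1\eta+\ln\frac{\nu}{2E_i}+\frac12\ln\frac{|s_{ij}|}{m^2}\Big]+\text{const}.\tag{8}
$$

Since $\sum_{j\neq i}(-\mathbf T_i\cdot\mathbf T_j)=C_i$, the first two terms are colour diagonal. They cancel against $v_i$, which depends on the kinematics only through $E_i/\nu$. What remains has the form of Eq. (3), with a constant that depends only on the type of parton.

Finally, Eq. (5) and the cancellation between real and virtual soft terms give

$$
P_i=1-U_i .\tag{9}
$$

Here $U_i$ is the sum of $u_i$ and the virtual half dipoles attached to leg $i$. In $U_i$ the heavy quark appears only in closed loops.

## 3 Definition of jet flavour

We take anti-$k_T$ jets of radius $R$ in a bounded rapidity range, with infrared-safe cuts on their momenta. Let $n$ be the number of bottom quarks and antiquarks in a jet. The derivation requires only that the tag depend on $n$ through its parity and through whether it vanishes. We use the names of Ref. [1].

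**Experimental tagging, `exp`.** A jet is tagged if $n\ge1$.

**Tagging with a threshold, `exp(thr)`.** Only quarks with $p_T>\tau m$ are counted. A threshold of 5 GeV means $\tau\simeq1$, so we keep $\tau$ fixed in the expansion. Hard and collinear quarks then always pass the threshold, and it enters only $F(k_1,k_2)$.

**Naive tagging, `naive`.** A jet is tagged if $n$ is odd. Then $\Delta_iF=0$, the $P_i$ drop out, and Eq. (2) reduces to the result of Ref. [6].

To extract the poles of $S_{ij}$, let $\hat n$ be the light-like direction with the same rapidity $y$ and azimuth $\phi$ as $k$ in the dipole frame. Let $F(\hat n)$ be the measurement with a soft pair along $\hat n$, ignoring the threshold. We add and subtract $F(\hat n)$ in the square bracket of Eq. (7).

The part that depends only on $\hat n$ integrates to $\hat a^2\kappa\,\Omega_{ij}$, where

$$
\Omega_{ij}=\int dy\,\big\langle F(\hat n)-\theta(y)F_i-\theta(-y)F_j\big\rangle_\phi .\tag{10}
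$$

The average is over the $(d-2)$-dimensional azimuth. The integrand vanishes at large $|y|$, so $\Omega_{ij}$ can be expanded in $\epsilon$ under the integral. It is needed through $\mathcal O(\epsilon^2)$.

In the remaining part we scale out $Q_T$ and set $x=m^2/Q_T^2$. This gives $\hat a^2\int_0^1dx\,x^{-1+2\epsilon}\,\omega_{ij}(x;\epsilon)$, with

$$
\omega_{ij}=8T_Fe^{2\epsilon\gamma}\!\int\prod_{r=1}^2\frac{dy_r\,d^{d-2}k_{rT}}{\pi^{1-\epsilon}}\;\delta(1-Q_T^2)\,\frac{M^2-(w_i-w_j)^2}{M^4}\,\big[F(k_1,k_2)-F(\hat n)\big].\tag{11}
$$

Here $y_r$ and $k_{rT}$ refer to the dipole frame, $k_r^2=x$, and $\omega_{ij}=0$ for $x>1/4$.

The integral (11) converges even at $x=0$. There are three limits to consider:

- At small opening angle $\theta$ the matrix element behaves as $d\theta/\theta$. The bracket is non-zero only within a distance $\mathcal O(\theta)$ of a jet boundary, which removes the singularity.
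- At large $|y|$ the bracket is non-zero only if one quark stays at finite rapidity. Its transverse momentum is then $\mathcal O(e^{-|y|})$, so the phase space is exponentially small.
- The limit in which one quark is soft is integrable.

Each of these limits converges like a power, so $\omega_{ij}(x)-\omega_{ij}(0)$ vanishes as a power of $x$. We obtain

$$
S_{ij}=\hat a^2\Big\{\kappa\,\Omega_{ij}+\frac{\omega_{ij}(0;\epsilon)}{2\epsilon}+\int_0^1\frac{dx}{x}\big[\omega_{ij}(x;0)-\omega_{ij}(0;0)\big]\Big\}+\mathcal O(\epsilon).\tag{12}
$$

As in Ref. [6], the jet algorithm must be continued to $d$ dimensions in the same way here and in $\hat\sigma[F]$.

## 4 Two-loop results

Through two loops, $U_i$ contains purely virtual terms and cuts through two light partons with one heavy-quark loop.

The virtual terms are known. Ref. [11] shows that the small-mass limit of an amplitude is the massless amplitude multiplied by

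$$
\prod_iZ_i^{1/2}\,\Big[1-\hat a^2\frac\kappa2\sum_{i<j}(-\mathbf T_i\!\cdot\!\mathbf T_j)\ln\frac{-s_{ij}}{m^2}\Big].\tag{13}
$$

Rewriting Eqs. (2.5)–(2.8) of that paper in the bare coupling gives $Z_q=1+\hat a^2z_q$ and $Z_g=1-\Pi_0+\Pi_0^2+\hat a^2z_g$, with

$$
z_q=C_FT_F\Big[\frac{2}{\epsilon^3}+\frac{8}{9\epsilon^2}-\frac1\epsilon\Big(\frac{65}{27}+\frac{2\zeta_2}{3}\Big)+\frac{875}{54}+\frac{16\zeta_2}{3}-\frac{20\zeta_3}{3}\Big],\tag{14}
$$

$$
z_g=C_AT_F\Big[\frac{2}{\epsilon^3}-\frac{10}{9\epsilon^2}-\frac1\epsilon\Big(\frac{128}{27}-2\zeta_2\Big)+\frac{358}{27}-\frac{10\zeta_2}{9}-4\zeta_3\Big]-C_FT_F\Big[\frac2\epsilon+15\Big].\tag{15}
$$

For a form factor with two legs of the same type, the two halves of the dipole are equal. Each leg then carries half of the mass dependence of the squared amplitude. This fixes the process-independent constant in the virtual part of $U_i$, which is

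$$
Z_i-\hat a^2\frac\kappa2\sum_{j\ne i}(-\mathbf T_i\!\cdot\!\mathbf T_j)\ln\frac{|s_{ij}|}{m^2}.
$$

We turn to the two-parton cuts. In $q\to qg$ the heavy loop can only dress the on-shell gluon, so the integral is scaleless. In $g\to gg$ and $g\to q\bar q$ the loop depends on the virtuality of the parent. These cuts contribute $\hat a^2r_{gg}$ and $\hat a^2r_{q\bar q}$ to $U_g$. In Appendices A.2 and A.3 we find, exactly in $\epsilon$,

$$
r_{gg}=-\frac{2C_AT_F}{\epsilon}\,\frac{(3-3\epsilon+\epsilon^2)\,G}{(1-\epsilon^2)(1-4\epsilon^2)(9-4\epsilon^2)}=C_AT_F\Big[-\frac{2}{3\epsilon}+\frac23+\mathcal O(\epsilon)\Big],\tag{16}
$$

$$
r_{q\bar q}=\frac{16\,n_lT_F^2}{\epsilon^2}\,\frac{(1-\epsilon^2)\,G}{(1-4\epsilon^2)(9-4\epsilon^2)}=n_lT_F^2\Big[\frac{16}{9\epsilon^2}+\frac{496}{81}-\frac{16\zeta_2}{3}+\mathcal O(\epsilon)\Big],\tag{17}
$$

where

$$
G=e^{2\epsilon\gamma}\cos(\pi\epsilon)\,\frac{\Gamma(1+\epsilon)^2\,\Gamma(1-\epsilon)^2}{\Gamma(1-2\epsilon)}=1-3\zeta_2\epsilon^2+\mathcal O(\epsilon^3).
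$$

Eq. (9) now gives $c_q=-z_q$ and $c_g=-z_g-r_{gg}-r_{q\bar q}$, that is

$$
\boxed{\begin{aligned}
c_g={}&C_AT_F\Big[-\frac{2}{\epsilon^3}+\frac{10}{9\epsilon^2}+\frac1\epsilon\Big(\frac{146}{27}-2\zeta_2\Big)-\frac{376}{27}+\frac{10\zeta_2}{9}+4\zeta_3\Big]\\
&+C_FT_F\Big[\frac2\epsilon+15\Big]-n_lT_F^2\Big[\frac{16}{9\epsilon^2}+\frac{496}{81}-\frac{16\zeta_2}{3}\Big].
\end{aligned}}\tag{18}
$$

These constants multiply Born cross sections, so higher orders in $\epsilon$ are not needed.

The poles of the four terms in Eq. (2) cancel, because their sum is the limit of a finite massive cross section. The poles stem from soft or final-state collinear pairs, which see the incoming partons only through their colour charges. The cancellation therefore also holds in channels with incoming bottom quarks. Appendix A.4 verifies it explicitly for two processes.

## 5 Mass effects and predictions for double-tagged jets

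Let $\sigma_{\rm LP}$ be Eq. (2) re-expanded through $\mathcal O(\alpha_s^4)$ in the 4FS coupling and PDFs. The power corrections of the NNLO calculation are then $\sigma_{\rm 4FS}-\sigma_{\rm LP}$. The combined prediction, constructed as in Ref. [4], is

$$
\sigma_{\rm matched}=\sigma_{\rm 4FS}+\sigma_{\rm 5FS}-\sigma_{\rm LP}.\tag{19}
$$

Since $\sigma_{\rm 5FS}-\sigma_{\rm LP}=\mathcal O(\alpha_s^5)$, this retains the complete mass dependence of the NNLO 4FS result. In addition, it resums the initial-state mass logarithms and describes the bottom-initiated channels at NNLO, with the tag used in the measurement. Final-state mass logarithms are included through relative order $\alpha_s^2$ but are not resummed.

At $\mathcal O(\alpha_s^3)$ only $P_g=\Pi_0$ is needed. Its logarithm, $\frac{\alpha_s}{2\pi}\frac{2T_F}{3}\ln(\mu^2/m^2)$, reproduces the `exp` term in the appendix of Ref. [1].

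The threshold enters Eq. (12) only through $\omega_{ij}(x;0)$ at $x>0$. At leading power, `exp` and `exp(thr)` therefore coincide at $\mathcal O(\alpha_s^3)$. At $\mathcal O(\alpha_s^4)$ they differ by a finite four-dimensional integral with no mass logarithm. Ref. [1] instead holds the threshold fixed as $m\to0$, and fits the resulting constant numerically. In our counting, the additional terms found there are power corrections. This is consistent with the close agreement between the two tags that they report.

The spectrum of double-tagged jets, meaning those with even $n>0$, follows from $F=F_{\tt exp}-F_{\tt naive}$. This weight vanishes on all Born configurations. The $\mathcal O(\alpha_s^4)$ correction at leading power therefore needs no two-loop amplitude beyond the constants above.

For narrow jets, the boundary of jet $i$ lies at $e^{2y}=|s_{ij}|/(p_{T,i}^2R^2)$. Up to $\mathcal O(R^2)$, Eq. (10) then cancels the colour correlations in Eq. (3), and the logarithmic term becomes

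$$
\hat a^2\,C_i\,\frac\kappa2\,\ln\frac{p_{T,i}^2R^2}{m^2}.\tag{20}
$$

The scale to be compared with $m$ is thus $p_TR$. For $R=0.4$ and $p_T=25$ GeV it is only about $2m$, so the massive term in Eq. (19) remains essential at low $p_T$.

## 6 Summary

We have derived the small-mass limit of jet cross sections with experimental bottom tagging at NNLO. This extends the corresponding result of Ref. [1] by one order in $\alpha_s$, and that of Ref. [6] to jets containing a $b\bar b$ pair. The new ingredients are the two-loop tagging probabilities in Eqs. (3) and (18) and the subtracted soft function in Eq. (12). Together they define a prediction, Eq. (19), that contains the massive NNLO calculation and adds five-flavour resummation without unfolding the jet flavour.

A numerical evaluation requires a massless NNLO code that keeps the poles from collinear $b\bar b$ pairs explicit, as Ref. [6] does for soft pairs. That implementation, and its matching to a parton shower, remain to be done.

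## Appendix A Extraction of the two-loop terms

### A.1 Soft pairs

The heavy-quark vacuum polarisation multiplies the gluon propagator by $1/(1+\Pi)$, where

$$
\Pi(s)=8T_Fa_0e^{\epsilon\gamma}\Gamma(\epsilon)\int_0^1dx\,x(1-x)\,[m^2-x(1-x)s-i0]^{-\epsilon},\qquad\Pi(0)=\Pi_0 .\tag{21}
$$

Integrating Eq. (6) at fixed $k$ gives the eikonal emission of a gluon of mass $M$, weighted by $\rho\,dM^2/M^2$ with $\rho={\rm Im}\,\Pi(M^2)/\pi$. The integral over its transverse momentum is $4a_0e^{\epsilon\gamma}\Gamma(\epsilon)M^{-2\epsilon}$ per unit rapidity. From Eq. (21),

$$
\int\frac{dM^2}{M^2}\,\rho\,M^{-2\epsilon}=8T_Fa_0e^{\epsilon\gamma}m^{-4\epsilon}\,\frac{\Gamma(2\epsilon)\Gamma(2+\epsilon)^2}{\Gamma(1+\epsilon)\Gamma(4+2\epsilon)} .
$$

The product is $\hat a^2\kappa$, with

$$
\kappa=\frac{8T_F\,e^{2\epsilon\gamma}\,\Gamma(1+\epsilon)^2\,(1+\epsilon)}{\epsilon^2(1+2\epsilon)(3+2\epsilon)} .\tag{22}
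$$

Its expansion is Eq. (4), in agreement with the virtual soft function of Ref. [11].

### A.2 The heavy-quark loop in $g\to gg$

The massive one-loop three-gluon vertex is known in general [16]. We derive the simple case needed here, with two on-shell gluons of momenta $k_{1,2}$ and polarisations $\varepsilon_{1,2}$. Set $s=2k_1\cdot k_2$, $K_1=\varepsilon_2\cdot k_1$ and $K_2=\varepsilon_1\cdot k_2$. The tree vertex is

$$
V^\mu=(\varepsilon_1\!\cdot\!\varepsilon_2)(k_1-k_2)^\mu+2K_2\,\varepsilon_2^\mu-2K_1\,\varepsilon_1^\mu .
$$

By the Ward identities, the quark triangle minus $\Pi(s)V^\mu$ is transverse in all three legs. It is also antisymmetric under $1\leftrightarrow2$. Only one structure has these properties, so the triangle is

$$
\Pi(s)V^\mu+h(s)X^\mu,\qquad X^\mu=(k_1-k_2)^\mu\big[\varepsilon_1\!\cdot\!\varepsilon_2-2K_1K_2/s\big].\tag{23}
$$

To find $h$, we write the triangle as $\mathcal N\int d^d\ell/(i\pi^{d/2})$ times the Dirac trace over the three propagators, whose momenta are $\ell-k_1$, $\ell$ and $\ell+k_2$. The ultraviolet pole multiplying $(\varepsilon_1\cdot\varepsilon_2)(k_1-k_2)^\mu$ is $4\mathcal N/(3\epsilon)$. Comparison with Eq. (21) fixes $\mathcal N=T_Fa_0e^{\epsilon\gamma}$.

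After the Feynman shift $\ell\to\ell+xk_1-yk_2$, the terms of the trace without a metric tensor are

$$
8xy\,\big[(1-2x)k_1-(1-2y)k_2\big]^\mu K_1K_2\;\to\;8xy(1-x-y)(k_1-k_2)^\mu K_1K_2 ,
$$

where we used the symmetry $x\leftrightarrow y$. The loop integration supplies $-\Gamma(1+\epsilon)(m^2-xys)^{-1-\epsilon}$. Matching to Eq. (23) gives

$$
h(s)=4T_Fa_0e^{\epsilon\gamma}\Gamma(1+\epsilon)\,s\int_{x+y\le1}dx\,dy\,\frac{xy(1-x-y)}{(m^2-xys-i0)^{1+\epsilon}} .\tag{24}
$$

For $m\to0$ and $\epsilon\to0$ this tends to $-\frac23T_Fa_0$, the quark-loop term of the massless splitting amplitude [17].

In light-cone gauge, the first term of Eq. (23) cancels the self-energy of the parent gluon. The wave functions of the daughters multiply scaleless integrals. Only the interference of $hX$ with $V$ remains.

Let $z$ and $\bar z=1-z$ be the momentum fractions, $\mathbf q$ the relative transverse momentum, and $\mathbf e_{1,2}$ the transverse polarisations. Then $s=\mathbf q^2/(z\bar z)$, and

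$$
\mathbf V=-2(\mathbf e_1\!\cdot\!\mathbf e_2)\,\mathbf q+\frac{2}{z}(\mathbf e_1\!\cdot\!\mathbf q)\,\mathbf e_2+\frac{2}{\bar z}(\mathbf e_2\!\cdot\!\mathbf q)\,\mathbf e_1,\qquad
\mathbf X=2\mathbf q\Big[\frac{2(\mathbf e_1\!\cdot\!\mathbf q)(\mathbf e_2\!\cdot\!\mathbf q)}{\mathbf q^2}-\mathbf e_1\!\cdot\!\mathbf e_2\Big].
$$

The polarisation sums are

$$
\sum\mathbf V^2=8(1-\epsilon)\,s\,\Big[\frac z{\bar z}+\frac{\bar z}{z}+z\bar z\Big],\qquad \sum\mathbf V\!\cdot\!\mathbf X=4s\,(1-2\epsilon z\bar z).
$$

The first sum reproduces the tree-level splitting function and fixes the normalisation. With the collinear measure

$$
d\Phi=\frac{2a_0e^{\epsilon\gamma}}{\Gamma(1-\epsilon)}\,\frac{ds}{s^{1+\epsilon}}\,\frac{dz}{(z\bar z)^{\epsilon}},
$$

we obtain

$$
\hat a^2r_{gg}=C_A\int d\Phi\;\frac{1-2\epsilon z\bar z}{1-\epsilon}\;{\rm Re}\,h(s).\tag{25}
$$

The $z$ integral is $B\,(3-3\epsilon+\epsilon^2)/[(1-\epsilon)(3-2\epsilon)]$, where $B=\Gamma(1-\epsilon)^2/\Gamma(2-2\epsilon)$. Rotating $s$ to the negative axis gives

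$$
{\rm Re}\int_0^\infty\frac{ds\;s^{-\epsilon}}{(m^2-\xi s-i0)^{1+\epsilon}}=-\cos(\pi\epsilon)\,\xi^{\epsilon-1}m^{-4\epsilon}\,\frac{\Gamma(1-\epsilon)\Gamma(2\epsilon)}{\Gamma(1+\epsilon)} .
$$

With $\xi=xy$, the last integral is $\int dx\,dy\,(xy)^\epsilon(1-x-y)=\Gamma(1+\epsilon)^2/\Gamma(4+2\epsilon)$. Multiplying these factors yields Eq. (16).

### A.3 The heavy-quark loop in $g\to q\bar q$

Here only the self-energy of the parent contributes. Its value at $s=0$ multiplies a scaleless integral and can be subtracted:

$$
\hat a^2r_{q\bar q}=-2n_lT_F\int d\Phi\,\Big[1-\frac{2z\bar z}{1-\epsilon}\Big]\,{\rm Re}\,[\Pi(s)-\Pi_0].\tag{26}
$$

The $z$ integral is $2B(1-\epsilon)/(3-2\epsilon)$. The same rotation as above gives

$$
\int_0^\infty\frac{ds}{s^{1+\epsilon}}\,{\rm Re}\,[\Pi(s)-\Pi_0]=8T_Fa_0e^{\epsilon\gamma}m^{-4\epsilon}\cos(\pi\epsilon)\,\frac{\Gamma(-\epsilon)\Gamma(2\epsilon)\Gamma(2+\epsilon)^2}{\Gamma(4+2\epsilon)},
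$$

and Eq. (17) follows.

### A.4 Analytic validation of the procedure

We test Eq. (2) on the rate for a colour singlet of mass $\sqrt s$ to decay into at least one bottom pair. The whole event then acts as one jet, so $S_{ij}=0$. We set $L=\ln(s/m^2)$.

**Light-quark jets.** Consider a vector current that couples to light quarks. The massless $q\bar qb\bar b$ and $q\bar qg$ rates are the integrated antennae $\mathcal B_4^0$ and $\mathcal A_3^0$ of Ref. [18]. In units of $(\alpha_s/4\pi)^2C_FT_F$ times the Born rate, at $\mu=m$, the contributions are

$$
\begin{aligned}
q\bar qb\bar b:&\quad e^{-2\epsilon L}\Big[-\frac{4}{3\epsilon^3}-\frac{56}{9\epsilon^2}-\frac1\epsilon\Big(\frac{814}{27}-\frac{44\zeta_2}{3}\Big)-\frac{11753}{81}+\frac{616\zeta_2}{9}+\frac{536\zeta_3}{9}\Big],\\
q\bar qg\times\Pi_0:&\quad e^{-\epsilon L}\Big[\frac{16}{3\epsilon^3}+\frac{8}{\epsilon^2}+\frac1\epsilon\Big(\frac{76}{3}-16\zeta_2\Big)+\frac{218}{3}-24\zeta_2-\frac{416\zeta_3}{9}\Big],\\
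2P_q:&\quad \frac{\kappa L}{T_F}-\frac{2z_q}{C_FT_F}.
\end{aligned}
$$

All poles cancel, and the relative rate is

$$
\Big(\frac{\alpha_s}{\pi}\Big)^2C_FT_F\Big[\frac{L^3}{18}-\frac{19L^2}{36}+\Big(\frac{73}{27}-\frac{2\zeta_2}{3}\Big)L-\frac{2123}{324}+\frac{19\zeta_2}{9}+\frac{5\zeta_3}{3}\Big].\tag{27}
$$

This is the small-mass limit of the exact massive result of Ref. [19], including the constant.

**Gluon jets.** Consider Higgs decay through the operator $HG_{\mu\nu}G^{\mu\nu}$, with $\mu^2=s$ and $T_F=1/2$. The massless rates are given in Ref. [20]. States with bottom quarks are selected from its Eqs. (5.2), (5.10) and (5.11) by setting $N_F\to1$ in the linear terms. In the quadratic terms, $N_F^2\to n_l+1$ in Eq. (5.2) and $N_F^2\to2n_l+1$ in Eq. (5.11).

In units of $(\alpha_s/2\pi)^2$ times the Born rate, these states give

$$
\begin{aligned}
&C_A\Big[-\frac{1}{6\epsilon^3}-\frac{5}{18\epsilon^2}-\frac1\epsilon\Big(\frac{365}{27}-\frac{5\zeta_2}{2}\Big)-\frac{7585}{81}+\frac{73\zeta_2}{3}+\frac{136\zeta_3}{9}\Big]+C_F\Big[-\frac1{2\epsilon}-\frac{16}{3}+2\zeta_3\Big]\\
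&+n_l\Big[-\frac{2}{9\epsilon^2}+\frac{7}{9\epsilon}+\frac{1439}{162}-\frac{5\zeta_2}{3}\Big]-\frac{1}{3\epsilon^2}+\frac{127}{27}-\frac{2\zeta_2}{3}.
\end{aligned}
$$

The NLO states $gg$, $ggg$ and $gq\bar q$ receive the weights $2\Pi_0$, $3\Pi_0$ and $\Pi_0$. Including the coupling renormalisation in $\Pi_0$, they give

$$
\begin{aligned}
e^{\epsilon L}\Big\{&C_A\Big[\frac{2}{3\epsilon^3}+\frac1\epsilon\Big(\frac{73}{6}-2\zeta_2\Big)+\frac{145}{4}-\frac{77\zeta_2}{6}-\frac{124\zeta_3}{9}\Big]\\
&+n_l\Big[\frac{4}{9\epsilon^2}-\frac{7}{9\epsilon}-\frac52+\zeta_2\Big]+\frac{2}{3\epsilon^2}+\frac{\zeta_2}{3}\Big\}.
\end{aligned}
$$

The two-loop part of $2P_g$ and the third term of Eq. (2) add

$$
e^{2\epsilon L}\Big\{\frac{C_A\kappa L}{4}+\frac{c_g}{2}-\frac{1}{3\epsilon^2}-\frac{\zeta_2}{3}\Big\}.
$$

All poles cancel in each colour structure. In particular, the rational single pole proportional to $C_A$ is $-\frac{365}{27}+\frac{73}{6}+\frac{73}{54}=0$, which tests the sign and size of $r_{gg}$. The relative rate is

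$$
\begin{aligned}
\frac{\alpha_s}{2\pi}\,\frac{2L-7}{3}+\Big(\frac{\alpha_s}{2\pi}\Big)^2\Big\{&C_A\Big[\frac{L^3}{9}-\frac{5L^2}{9}+\Big(\frac{859}{54}-\frac{8\zeta_2}{3}\Big)L-\frac{19723}{324}+\frac{106\zeta_2}{9}+\frac{7\zeta_3}{3}\Big]\\
&+C_F\Big[L-\frac{19}{12}+2\zeta_3\Big]-n_l\Big[\frac{2L^2}{9}+\frac{7L}{9}-\frac{455}{81}\Big]\\
&-\frac{L^2}{3}+\frac{127}{27}-\frac{2\zeta_2}{3}\Big\}.
\end{aligned}\tag{28}
$$

This width has recently been computed with massive quarks [21]. We have not compared Eq. (28) with those calculations, and use it here only as a test of finiteness.

**The finite part of $r_{gg}$.** This term can be checked in four dimensions. Consider the quark-loop correction to $H\to ggg$, excluding renormalisation and wave-function factors, in units of $(\alpha_s/2\pi)^2C_A$. Eq. (5.1) of Ref. [20] gives $\frac1{6\epsilon}+\frac43$ for a massless loop. The two collinear regions add $e^{2\epsilon L}(-\frac1{6\epsilon}+\frac16)$, by Eq. (16). The sum is $\frac32-\frac L3$.

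In four dimensions, with $s=1$, the massless one-loop amplitudes of Ref. [22] give instead

$$
-\frac19\int ds_{12}\,ds_{13}\sum_{i<j}\Big(\frac1{s_{ij}}+s_{ij}\Big).
$$

The mass multiplies each $1/s_{ij}$ by ${\rm Re}\,h(s_{ij})/h(\infty)$. By Eq. (24), this replaces $\int_0^1ds_{ij}/s_{ij}$ with $L-\frac{11}{3}$. The result is

$$
-\frac19\Big[3\Big(L-\frac{11}3-1\Big)+\frac12\Big]=\frac32-\frac L3 ,
$$

in agreement with the $d$-dimensional calculation.
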